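\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diff}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\so}{\mathfrak{so}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A quaternionic gauge for the flow of definite connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
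\maketitle

\begin{abstract}
In \cite{Fine}, Fine showed that a gradient flow of $\SO(3)$-connections over a compact four-manifold has a unique short time solution, and that the connections which give anti-self-dual Einstein metrics are locally stable. We give a short proof of this theorem. One choice of gauge, found by quaternionic linear algebra, gives existence, uniqueness and stability. At an anti-self-dual Einstein metric it turns the linearised flow into the heat equation of an explicit Laplacian $L\geq 1$. The proof uses no twistor theory, spinors or prior rigidity theorem, and gives a decay rate independent of the manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Fine}, Fine introduced a flow of $\SO(3)$-connections designed to find anti-self-dual Einstein metrics of non-zero scalar curvature. His main theorem is that the flow is well posed and is locally stable at these metrics. The purpose of this article is to prove that theorem by shorter and more elementary means.

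\subsection{Definite connections and their flow}

Let $X$ be a closed connected 4-manifold and $E\to X$ an oriented Euclidean bundle of rank~3. We identify $E$ with $\so(E)$ by the cross product, so that $[e_i,e_j]=\epsilon_{ijk}e_k$ in an oriented orthonormal frame. Repeated indices are summed, and all connections and paths of connections are smooth.

\begin{definition}[\cite{FP,Fine}]
A metric connection $A$ in $E$, with curvature $F_A=F_i\otimes e_i$, is \emph{definite} if the matrix of 4-forms $F_i\wedge F_j$ is everywhere definite. There is then a unique orientation and metric $g_A$ for which the $F_i$ span $\Lambda^+$ and the volume form is $\mu=\frac16F_i\wedge F_i$. Define a section $Q$ of $S^2E$, of trace 3, by
\[
F_i\wedge F_j=2Q_{ij}\,\mu .
\]
The connection is \emph{perfect} if $Q=\Id$.
\end{definition}

The energy of a definite connection is $\E(A)=\frac12\int_X|Q|^2\mu$. Its downward gradient flow, for the $L^2$ inner product of $g_A$, is
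\begin{equation}\label{flow}
\frac{\del A}{\del t}=v(A):=-\diff_A^*(BF_A),\qquad B=Q-\tfrac16|Q|^2\,\Id .
\end{equation}
Our metric, energy and time differ from those of \cite{Fine} by universal constant factors.

Let $\G$ be the group of $\SO(3)$-equivariant diffeomorphisms of the frame bundle $\Fr$ of $E$. Its elements may move points of $X$. Since $v$ is built from $A$ alone, $v(h^*A)=h^*v(A)$ for all $h\in\G$.

\begin{theorem*}[Fine]
~
\begin{enumerate}
\item Every definite connection $A_0$ is the initial value of a solution of \eqref{flow} on some interval $[0,T)$.
\item Two solutions with the same initial value agree wherever both are defined.
\item If $A_0$ is close enough to a perfect connection $A$, the solution is defined for all $t\geq0$ and, modulo $\G$, tends to $A$ exponentially fast.
\end{enumerate}
\end{theorem*}

Parts 1 and 2 are proved in \S\ref{short} and part 3 in \S\ref{stable}. In part 3 we need closeness in $L^2_4$, and we obtain decay like $e^{-t}$ in every Sobolev norm.

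The quantitative form of part 3 in \cite[\S4.3]{Fine} is stated with closeness in $L^2_k$, $k\geq3$. Our result contains it for all $k\geq4$. For $k=3$ we prove it only when $A_0-A$ is also small in $C^1$. The argument of \cite{Fine} does not reach the unrestricted case $k=3$ either, since it needs smallness in $L^2_5$ at least. This is explained in \S\ref{borderline}.

\subsection{One gauge for the whole theorem}

The proof in \cite{Fine} uses two gauge fixings, one for existence and uniqueness and another for stability. Parabolicity comes from an exact sequence of symbols and an estimate of cross terms. For stability, the kernel of the linearisation is identified with that of a Dirac operator on $S_-\otimes S^3_+$. The Penrose transform turns this into a cohomology group of the twistor space, which vanishes by theorems of LeBrun \cite{LeBrun} and Horan \cite{Horan}. The last step is the implicit function theorem in weighted parabolic Sobolev spaces.

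We work instead with the operator $D=2\diff_A^+-\diff_A^*$ of instanton theory, regarded as quaternion-valued. To leading order the linearisation of $v$ is $-D^*P^*PD$, for a bundle map $P$. Let $\Pi$ be the orthogonal projection onto $\ker P$. The main observation is that, to leading order, $D^*\Pi D$ is an infinitesimal gauge transformation, so we are free to subtract it. This has three consequences.
\begin{itemize}
\item The new flow is parabolic, because $P^*P+\Pi$ is positive definite. This gives existence.
\item The equation which puts a solution into this gauge linearises to a heat equation. This gives uniqueness.
\item At a perfect connection $P^*P+\Pi=1$. After adding a gauge term of order zero, the linearisation is $-L$, with $L\geq1$ by inspection. An energy estimate then gives stability.
\end{itemize}
The results we quote are the decomposition of the curvature tensor in dimension four, the Bochner formula for 1-forms, standard Sobolev inequalities, and the basic theory of elliptic and strongly parabolic systems.

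\subsection{Earlier work}

The scheme of \S\ref{short} is DeTurck's \cite{DeTurck}, with uniqueness deduced from a second parabolic equation as in \cite{Hamilton}. Fine adapted it to \eqref{flow}, and noticed that the curvature keeps the second equation of order two. Short time existence for a related flow is in \cite{FKP}.

That perfect connections give anti-self-dual Einstein metrics is due to Plebanski \cite{Plebanski} and Capovilla--Jacobson--Dell \cite{CJD}. We reprove it in \S\ref{positive}, starting from the torsion argument of \cite[\S2.1]{Fine}. The operator $K$ used there, and its eigenvalues, appear in \cite{KS}.

Infinitesimal rigidity has been proved without twistors before. For positive scalar curvature see Torre \cite{Torre} and Groh--Krasnov--Steinwachs \cite{GKS}, who reduce the Hessian to $\nabla^*\nabla$ plus a constant on a sub-bundle of rank 8. For negative scalar curvature, Fine--Krasnov--Singer \cite{FKS} show directly that the Hessian of a related action is positive modulo gauge. Proposition \ref{gap} is a relative of these calculations. Krasnov and Shaw \cite{KS} gauge-fix a different complex into Dirac operators, over a hyperk\"ahler background. What appears to be new here is the gauge of \S\ref{gauge}, which is defined at every definite connection and serves for all three parts of the theorem.

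\section{Perfect connections}

In this section we attach a positive Laplacian to each perfect connection. We first set up notation, which applies to any definite connection $A$. Write $F=F_A$, identify vectors with covectors by $g=g_A$, and let $\nabla$ be the Levi-Civita connection coupled to $A$. Recall that $\diff^*=-{*\diff*}$ in dimension four.

\subsection{Quaternions and the instanton operator}

A self-dual form $\theta$ acts on $\Lambda^1$ by
\[
\theta u=\iota_u\theta=*(u\wedge\theta).
\]
If $x^0,\dots,x^3$ is an oriented orthonormal coframe, then $x^{01}+x^{23}$, $x^{02}+x^{31}$ and $x^{03}+x^{12}$ act as the quaternions $i,j,k$. So $\HH=\R\oplus\Lambda^+$ is a bundle of quaternion algebras acting on $\Lambda^1$. We give it the inner product $(z,z')=\re(\bar zz')$, for which $\theta\wedge\theta'=2(\theta,\theta')\mu$. In particular
\begin{equation}\label{clifford}
(F_i,F_j)=Q_{ij},\qquad F_iF_j+F_jF_i=-2Q_{ij}.
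\end{equation}
For $z\in\HH$ and $u\in\Lambda^1$, put
\[
Fz=F_iz\otimes e_i\in\HH\otimes E,\qquad Su=F_iu\otimes e_i=\iota_uF\in\Lambda^1\otimes E.
\]

Let $D=2\diff^+-\diff^*\colon\Omega^1\to\Gamma(\HH)$. We use the same letter when $D$ is coupled to $A$. Its adjoint, on $z=f+\theta$, is
\begin{equation}\label{adjoint}
D^*z=\diff^*\theta-\diff f=-(\nabla_\nu z)\,x^\nu .
\end{equation}
We call a second order operator \emph{strongly elliptic} if its symbol is positive definite, with the sign convention that $\nabla^*\nabla$ has symbol $|\xi|^2$.

\begin{lemma}\label{D}
~
\begin{enumerate}
\item $D^*D$ has symbol $|\xi|^2$. If $H$ is a positive definite symmetric endomorphism of $\HH\otimes E$, then $D^*HD$ is strongly elliptic.
\item The operators $z\mapsto D^*(Fz)-S(D^*z)$ and $u\mapsto D(Su)-F(Du)$ have order zero. The first vanishes if $\nabla F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
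By \eqref{adjoint}, the symbol of $D^*$ at a unit covector $\xi$ is, up to sign, the isometry $z\mapsto z\xi$ of $\HH$ onto $\Lambda^1$. This gives part 1. Also by \eqref{adjoint},
\[
D^*(Fz)=S(D^*z)-(\nabla_\nu F)z\,x^\nu .
\]
Finally, the symbol of $D$ at $\xi$ is, up to sign, the inverse of $z\mapsto z\xi$. So it too commutes with left multiplication by each $F_i$.
\end{proof}

\subsection{A positive Laplacian}\label{positive}

\begin{proposition}\label{gap}
Let $A$ be perfect. Then $\nabla F=0$. The operator
\[
L=D^*D+SS^*
\]
on $\Omega^1(X,E)$ differs from $\nabla^*\nabla$ by a term of order zero, and $\langle La,a\rangle\geq\|a\|_{L^2}^2$.
\end{proposition}

\begin{proof}
The $F_i$ are orthonormal imaginary quaternions, so there is a sign $s=\pm1$ with
\[
F_iF_j=-\delta_{ij}-s\,\epsilon_{ijk}F_k .
\]
Define $Ka=*[F\wedge a]$, that is, $(Ka)_i=\epsilon_{ijk}F_ja_k$. Since $S^*a=-F_ja_j$, we have $S^*S=3$ and $(SS^*a)_i=-F_iF_ja_j=a_i-s(Ka)_i$. Hence
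\begin{equation}\label{K}
K=s(1-SS^*).
\end{equation}
The eigenvalues of $SS^*$ are 0 and 3, so $K$ is invertible.

Pull back the Levi-Civita connection of $\Lambda^+$ by the isometry $e_i\mapsto F_i$. This gives a metric connection $A+c$ in $E$ for which $F$ is parallel, and so $\diff_{A+c}F=0$. Subtracting the Bianchi identity $\diff_AF=0$ leaves $Kc=0$. Thus $c=0$ and $\nabla F=0$.

Next we find the Ricci curvature. Let $R$ be the Riemann tensor, and view $R(x,y)$ and $F_i$ as skew endomorphisms of $TX$. The Ricci identity for the parallel tensor $F$ reads
\[
[R(x,y),F_i]+\epsilon_{ijk}F_j(x,y)F_k=0 .
\]
Anti-self-dual forms commute with $\HH$, and $F_jF_i-F_iF_j=2s\,\epsilon_{ijk}F_k$. Therefore
\[
R(x,y)^+=-\tfrac s2F_j(x,y)F_j=-s\,(x\wedge y)^+ .
\]
The tensor $R_s(x,y)=-s\,x\wedge y$ is that of constant sectional curvature $s$. So $R-R_s$ is an algebraic curvature tensor with values in $\Lambda^-$. Such a tensor has no scalar, trace-free Ricci or $W^+$ component \cite[\S1]{AHS}. Hence $g$ is anti-self-dual and $\Ric=3s\,g$.

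Now let $\Delta_A=\diff_A^*\diff_A+\diff_A\diff_A^*$. Since $\diff_A^**\diff_Aa=-*\diff_A^2a=-Ka$, we have
\[
D^*D=2\diff_A^*\diff_A^++\diff_A\diff_A^*=\Delta_A-K .
\]
The Bochner formula for bundle-valued 1-forms \cite[\S3]{BL} is
\[
\Delta_Aa=\nabla^*\nabla a+\Ric(a)+[\iota_{x^\nu}F,\,\iota_{x^\nu}a],
\]
and its last term is $Ka$. So $D^*D=\nabla^*\nabla+3s$. We use this expression for $D^*D$ when $s=1$, and the previous one together with \eqref{K} when $s=-1$:
\[
L=\begin{cases}
\nabla^*\nabla+3+SS^*&\text{if }s=1,\\
\Delta_A+1&\text{if }s=-1.
\end{cases}
\]
In both cases $L\geq1$.
\end{proof}

\section{Ellipticity and gauge fixing}

Let $A$ again be any definite connection. The tangent space to its $\G$-orbit consists of the forms $\diff_A\psi+Sw$, with $\psi\in\Gamma(E)$ and $w\in\Gamma(TX)$. Write $\delta v$ for the linearisation of $v$ at $A$. This section proves the following result, which contains all the geometry needed for the flow.

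\begin{proposition}\label{main}
There are linear differential operators $\Phi\colon\Omega^1(X,E)\to\Gamma(E)$ and $U\colon\Omega^1(X,E)\to\Gamma(TX)$ with these properties.
\begin{enumerate}
\item $\Phi$ has order one, and $U(a)$ is a first order expression in the pair $(a,\diff_Aa)$.
\item The operator $-(\delta v+\diff_A\Phi+SU)$ is strongly elliptic. If $A$ is perfect, it equals $L$.
\item The operator $(\psi,w)\mapsto-(\Phi,U)(\diff_A\psi+Sw)$ has order two and symbol $|\xi|^2$.
\end{enumerate}
\end{proposition}

\subsection{The linearisation of the flow}

Define bundle maps $M\colon\HH\otimes E\to S^2E$ and $\pi\colon S^2E\to S^2E$ by
\[
M(Z)_{ij}=\tfrac12(Z_i,F_j)+\tfrac12(Z_j,F_i),\qquad\pi(m)=m-\tfrac13(\tr m)\,Q,
\]
and put $P=\pi M$. The adjoints are $M^*b=bF$ and $\pi^*q=q-\frac13(Q,q)\,\Id$.

\begin{lemma}\label{linearisation}
We have $\delta v=-D^*P^*PD$, up to terms of order at most one which vanish when $A$ is perfect.
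\end{lemma}

\begin{proof}
Vary $A$ in the direction $a$. Then $\delta F=\diff_Aa$, so $\delta(F_i\wedge F_j)=2m_{ij}\,\mu$ with $m=MDa$. It follows in turn that
\[
\delta\mu=\tfrac13(\tr m)\,\mu,\qquad\delta Q=\pi m=PDa,\qquad\delta B=\pi^*\delta Q,\qquad(\delta B)F=P^*PDa .
\]
(These also give $\delta\E=\int(B,m)\mu=\langle\diff_A^*(BF),a\rangle$, which confirms \eqref{flow}.)

The form $BF$ is self-dual and $\diff_AF=0$, so $v=*(\diff_AB\wedge F)$. Varying $B$ in this expression contributes
\[
*(\diff_A(\delta B)\wedge F)=-\diff_A^*\big((\delta B)F\big)=-D^*P^*PDa .
\]
Varying $*$, $\diff_A$ and $F$ contributes terms of order at most one, each containing a factor $\diff_AB$ or $[a,B]$. Both factors vanish when $A$ is perfect, since then $B=\frac12\Id$.
\end{proof}

\subsection{The gauge}\label{gauge}

Let $\Pi$ be the orthogonal projection of $\HH\otimes E$ onto $\ker P$. We regard $E$ as the real part of $\HH\otimes E$.

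\begin{lemma}\label{kernel}
The map $(\phi,z)\mapsto\phi+Fz$ is an isomorphism $E\oplus\HH\to\ker P$. If $A$ is perfect, then $P^*P+\Pi=1$.
\end{lemma}

\begin{proof}
The $F_i$ are a basis of $\Lambda^+$, so $M$ is onto. The kernel of $\pi$ is $\R Q$. Hence $P$ has rank 5 and its kernel has rank 7. We have $M\phi=0$, and $M(Fz)=(\re z)\,Q$ by \eqref{clifford}, so $\phi+Fz\in\ker P$. If $\phi+Fz=0$ with $z\neq0$, then each $F_i$ is a real multiple of $z^{-1}$, which is impossible. So the map is injective, and hence an isomorphism.

If $A$ is perfect, $F_i\mapsto e_i$ identifies $\HH\otimes E$ isometrically with $E\oplus(E\otimes E)$, and $P$ becomes the orthogonal projection onto $S^2_0E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Using Lemma \ref{kernel}, define $\Phi(a)\in\Gamma(E)$, $z(a)\in\Gamma(\HH)$ and $U(a)$ by
\[
\Pi Da=\Phi(a)+Fz(a),\qquad U(a)=-D^*z(a)-S^*a .
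\]

1. The real part $-\diff_A^*a$ of $Da$ lies in $E\subset\ker P$, so it contributes only to $\Phi$. Thus $z(a)$ is a pointwise linear function of $\diff_A^+a$, and the claim follows.

2. By \eqref{adjoint}, $\diff_A\Phi=-D^*\Phi$. So Lemma \ref{D}(2) gives $\diff_A\Phi+SU=-D^*\Pi D-SS^*$, up to a first order term which vanishes if $\nabla F=0$. With Lemma \ref{linearisation} we obtain
\[
-(\delta v+\diff_A\Phi+SU)=D^*(P^*P+\Pi)D+SS^*+(\text{order}\leq1).
\]
This is strongly elliptic, because $P^*P+\Pi$ is positive definite. If $A$ is perfect then $\nabla F=0$, the error terms vanish and $P^*P+\Pi=1$. What remains is $L$.

3. Let $a=\diff_A\psi+Sw$. By $\diff_A^2\psi=[F,\psi]$ and Lemma \ref{D}(2),
\[
Da=-\diff_A^*\diff_A\psi+F(Dw)+(\text{order zero in }\psi,w).
\]
The first two terms already have the form $\phi+Fz$. So $\Phi(a)=-\diff_A^*\diff_A\psi$ and $z(a)=Dw$ up to order zero, and $U(a)=-D^*Dw$ up to order one.
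\end{proof}

\begin{remark}
The rigidity theorem which is an input in \cite{Fine} is a consequence here. Let $A$ be perfect and $\delta Q(a)=0$. Then $\delta v(a)=0$, so $La=-\diff_A\Phi(a)-SU(a)$ is tangent to the $\G$-orbit. If $a$ is orthogonal to the orbit, then $\|a\|_{L^2}^2\leq\langle La,a\rangle=0$.
\end{remark}

\section{The flow}

We now deduce the main theorem from Propositions \ref{gap} and \ref{main}. We use the local theory of quasi-linear systems
\[
\del_tw=C(t,x,w,\nabla w)\,\nabla^2w+C'(t,x,w,\nabla w)
\]
for sections of a Euclidean vector bundle over $X$, with coefficients smooth on an open set of 1-jets. The system is \emph{strongly parabolic} at a 1-jet if $C(\xi,\xi)$ is positive definite there for every $\xi\neq0$. We need two standard facts.
\begin{itemize}
\item[(P1)] If the system is strongly parabolic at $t=0$ along a smooth section $w_0$, it has a smooth short time solution starting at $w_0$. Any two such solutions agree for small $t$.
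\item[(P2)] Suppose the coefficients do not depend on $t$. A smooth solution on a finite interval $[0,T)$ extends past $T$ if it is bounded in $C^2$ and its 1-jet stays in a compact set where the system is strongly parabolic.
\end{itemize}
For (P1) see \cite[Ch.~15, \S8]{Taylor} or \cite[Theorem 1.1]{Huang}. In (P2), the bounds on $\nabla^2w$ and $\del_tw$ make the coefficients uniformly H\"older. Repeated use of the linear Schauder estimates \cite[Theorem 2.3]{Huang} then bounds all derivatives, and (P1) applies at time $T$.

\subsection{Short time existence and uniqueness}\label{short}

\begin{theorem}
For every definite connection $A_0$, the flow \eqref{flow} has a short time solution starting at $A_0$. Any two solutions starting at $A_0$ agree on their common interval of definition.
\end{theorem}

We begin with the gauge-fixed flow. Fix a definite connection $A$, with its operators $\Phi$ and $U$. For a connection $A'=A+a$, let $Y(A')$ be the invariant vector field on $\Fr$ which projects to $U(a)$ and has $A'$-vertical part $\Phi(a)$. By Cartan's formula, the Lie derivative of $A'$ along $Y(A')$ is $\diff_{A'}\Phi(a)+\iota_{U(a)}F_{A'}$. The gauge-fixed flow is
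\begin{equation}\label{fixed}
\del_ta=v(A')+\diff_{A'}\Phi(a)+\iota_{U(a)}F_{A'} .
\end{equation}
It is quasi-linear of second order, since $g_{A'}$ and $B$ are pointwise functions of $F_{A'}$. The linearisation of the right-hand side at $a=0$ is $\delta v+\diff_A\Phi+SU$. So \eqref{fixed} is strongly parabolic there, by Proposition \ref{main}(2).

\begin{lemma}\label{transfer}
Let $A'_t$ be a path of definite connections and $h_t$ a path in $\G$ with
\begin{equation}\label{ode}
\del_th_t=-Y(A'_t)\circ h_t,\qquad h_0=\mathrm{id}.
\end{equation}
Then $A'_t$ solves \eqref{fixed} if and only if $h_t^*A'_t$ solves \eqref{flow}.
\end{lemma}

\begin{proof}
We have $\del_t(h^*A')-v(h^*A')=h^*\big(\del_tA'-\mathcal L_{Y(A')}A'-v(A')\big)$.
\end{proof}

When $A'_t$ is given, \eqref{ode} is an ODE on the compact manifold $\Fr$. It has a unique solution in $\G$ for as long as $A'_t$ is defined.

\begin{proof}[Proof of the theorem]
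Take $A=A_0$. By (P1), the flow \eqref{fixed} has a solution with $a(0)=0$, and Lemma \ref{transfer} converts it to a solution of \eqref{flow}.

For uniqueness, let $A_t$ be any solution of \eqref{flow} starting at $A$. Write $h_*=(h^{-1})^*$ and consider
\begin{equation}\label{pde}
\del_th=-Y(h_*A_t)\circ h,\qquad h_0=\mathrm{id}.
\end{equation}
We have $\diff_Aa=F_{A'}-F-\frac12[a\wedge a]$. So by Proposition \ref{main}(1), $Y(A')$ depends only on the pair $(A',F_{A'})$ and, affinely, on its first derivatives. For $A'=h_*A_t$ this pair is $(h_*A_t,h_*F_{A_t})$, whose value at $h(p)$ depends only on $t$ and the 1-jet of $h$ at $p$. Hence \eqref{pde} is quasi-linear of second order.

Write $h(p)=\exp_p\zeta(p)$, using an invariant metric on $\Fr$. The invariant vector field $\zeta$ is split by $A$ into a section $(\psi,w)$ of $E\oplus TX$, and \eqref{pde} becomes a system on $X$ for this section. We linearise at $t=0$, $\zeta=0$. The variation of $h_*A$ is $-(\diff_A\psi+Sw)$ and $Y(A)=0$, so the right-hand side linearises to $(\Phi,U)(\diff_A\psi+Sw)$. By Proposition \ref{main}(3) and (P1), \eqref{pde} has a short time solution. It lies in $\G$ for small $t$, being equivariant and $C^1$-close to the identity.

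By Lemma \ref{transfer}, $A'_t=(h_t)_*A_t$ solves \eqref{fixed} with $a(0)=0$. For small $t$ this determines $A'_t$ by (P1), then $h_t$ by \eqref{ode}, and so $A_t=h_t^*A'_t$. Thus two solutions which agree at some time agree for a while afterwards. The set of times at which they agree is closed, so they agree throughout.
\end{proof}

\subsection{Local stability}\label{stable}

\begin{theorem}\label{stability}
Let $A$ be perfect. There is an $\epsilon>0$ such that if $\|A_0-A\|_{L^2_4}<\epsilon$, then the solution $A_t$ of \eqref{flow} starting at $A_0$ exists for all $t\geq0$. Moreover, there is a path $h_t$ in $\G$ such that, for every $k$,
\[
\|(h_t)_*A_t-A\|_{L^2_k}=O(e^{-t}).
\]
\end{theorem}

We use \eqref{fixed} based at $A$. Since $v(A)=0$, Proposition \ref{main}(2) lets us write it as
\[
\del_ta=-La+N(a),
\]
where $N$ and its linearisation vanish at $a=0$. Put $\|a\|_k^2=\langle L^ka,a\rangle$. By Proposition \ref{gap} and elliptic regularity, this norm is equivalent to that of $L^2_k$, and $\|a\|_k\leq\|a\|_{k+1}$. Fix $\eta>0$ so that, whenever $\|a\|_{C^1}\leq\eta$, the connection $A+a$ is definite and \eqref{fixed} is strongly parabolic along $a$.

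\begin{lemma}
For each $k\geq1$ there is a constant $c_k$ such that solutions of \eqref{fixed} with $\|a\|_{C^1}\leq\eta$ satisfy
\begin{equation}\label{energy}
\frac{\diff}{\diff t}\|a\|_k^2\leq-2\big(1-c_k\|a\|_{C^1}\big)\|a\|_{k+1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=(a,\nabla a)$. By quasi-linearity and Taylor's formula,
\begin{equation}\label{N}
N(a)=G(y)(y,\nabla y)+G'(y)(y,y),
\end{equation}
where $G(y)$ and $G'(y)$ are bilinear maps depending smoothly on $y$ and the point of $X$. So each derivative of $N(a)$ of order at most $k-1$ is bounded by a constant times a sum of products $|\nabla^{j_1}y|\cdots|\nabla^{j_r}y|$, with $r\geq2$ and $n=j_1+\dots+j_r\leq k$. Apply H\"older's inequality and the Gagliardo--Nirenberg inequality \cite[Ch.~13, \S3]{Taylor},
\[
\|\nabla^jy\|_{L^{2n/j}}\leq C\|y\|_{C^0}^{1-j/n}\|y\|_{L^2_n}^{j/n}\qquad(0<j\leq n).
\]
They show that such a product has $L^2$-norm at most $C\|y\|_{C^0}^{r-1}\|y\|_{L^2_n}$. Hence $\|N(a)\|_{k-1}\leq c_k\|a\|_{C^1}\|a\|_{k+1}$. The lemma follows, because
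\[
\frac12\frac{\diff}{\diff t}\|a\|_k^2=-\|a\|_{k+1}^2+\langle L^ka,N(a)\rangle\leq-\|a\|_{k+1}^2+\|a\|_{k+1}\|N(a)\|_{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Decrease $\eta$ so that $c_k\eta\leq\frac12$ for $k\leq5$. Recall that $L^2_4\subset C^1$ and $L^2_5\subset C^2$. Solve \eqref{fixed} with initial value $a_0=A_0-A$, and let $[0,T)$ be the largest interval on which the solution exists and $\|a\|_{C^1}<\eta$. On this interval \eqref{energy} gives
\begin{equation}\label{monotone}
\frac{\diff}{\diff t}\|a\|_k^2\leq-\|a\|_{k+1}^2\leq-\|a\|_k^2\qquad(1\leq k\leq5).
\end{equation}
The case $k=4$ shows that $\|a\|_{C^1}\leq C\|a_0\|_4$. So if $\epsilon$ is small,
\begin{equation}\label{half}
\|a\|_{C^1}\leq\eta/2\quad\text{on }[0,T).
\end{equation}
The case $k=5$ shows that $\|a\|_{C^2}\leq Ce^{-t/2}\|a_0\|_5$. By \eqref{half} and (P2), $T=\infty$.

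Now fix any $k$. For large $t$ we have $c_k\|a\|_{C^1}\leq1$, and then \eqref{energy} gives
\[
\frac{\diff}{\diff t}\|a\|_k^2\leq-2\big(1-c_k\|a\|_{C^1}\big)\|a\|_k^2 .
\]
Since $\|a\|_{C^1}$ is integrable in time, $\|a\|_k=O(e^{-t})$. Finally, solve \eqref{ode} with $A'_t=A+a(t)$. By Lemma \ref{transfer}, $A_t=h_t^*A'_t$ is the solution of \eqref{flow} starting at $A_0$, and $(h_t)_*A_t-A=a(t)$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\subsection{The borderline Sobolev exponent}\label{borderline}

We finish with the norm $L^2_3$, which in dimension four just fails to control $C^1$. The scale-invariant estimate below is of a kind familiar from work on rough initial data, such as \cite{KL}.

\begin{proposition}
The conclusions of Theorem \ref{stability} also hold if $\|A_0-A\|_{L^2_3}+\|A_0-A\|_{C^1}$ is small enough.
\end{proposition}

\begin{proof}
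Smallness in $L^2_4$ was used only to get \eqref{half}, so we prove that bound again. Let $\epsilon=\|a_0\|_3+\|a_0\|_{C^1}$. By \eqref{monotone}, the quantity
\[
\|a\|_3^2+t\|a\|_4^2+\tfrac12t^2\|a\|_5^2
\]
does not increase on $[0,T)$, and so is at most $\epsilon^2$. For $t\geq1$ this gives $\|a\|_{C^1}\leq C\epsilon$. For all $t>0$, the interpolation inequality $\|a\|_{C^2}^2\leq C\|a\|_3\|a\|_5$ and \eqref{N} give $\|N(a)\|_{C^0}\leq C\epsilon t^{-1/2}$.

Since $L-\nabla^*\nabla$ has order zero, $b=e^{-tL}b_0$ satisfies
\[
\|b\|_{C^1}\leq C\|b_0\|_{C^1},\qquad\|b\|_{C^1}\leq Ct^{-1/2}\|b_0\|_{C^0}\qquad(0<t\leq1).
\]
These follow from the maximum principle, applied to $|b|^2+|\nabla b|^2$ and to $|b|^2+t|\nabla b|^2$. So for $t\leq1$, Duhamel's formula gives
\[
\|a(t)\|_{C^1}\leq C\epsilon+C\epsilon\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\,\diff\tau\leq C'\epsilon .
\]
Hence \eqref{half} holds when $\epsilon$ is small.
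\end{proof}

\begin{remark}
We neither prove nor disprove stability under smallness in $L^2_3$ alone, which the wording of \cite[\S4.3]{Fine} includes. The proof given there inverts the flow on a space of paths with $2k$ spatial derivatives in $L^2$. The initial values of such paths form $L^2_{2k-1}$, not $L^2_k$. So that proof requires smallness in $L^2_{2k-1}$, and Theorem \ref{stability} covers this hypothesis for every $k\geq3$.

Smallness in $L^2_3$ alone is in fact a large data condition. To see this, put $A$ in radial gauge in coordinates centred at a point $p$. Pull it back by $x\mapsto\rho x$, where $\rho=\chi(R^{-1}\log|x|)$ increases from a small constant $\lambda$ on $|x|\leq e^{-2R}$ to 1 on $|x|\geq e^{-R}$. This moves $A$ by $O(R^{-1/2})$ in $L^2_3$ and changes the curvature at $p$ to $\lambda^2F(p)$. Now let $b$ be any compactly supported $\R^3$-valued 1-form on $\R^4$ for which $F(p)+\diff b$ is definite. For small $r$, adding $\lambda^2r\,b_\nu(x/r)\,\diff x^\nu$ keeps the connection definite and moves it by $O(\lambda^2)$ in $L^2_3$. So every $L^2_3$-ball about $A$ contains connections modelled at small scale on the triple $F(p)+\diff b$, however far that triple is from being hyperk\"ahler.
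\end{remark}

\end{document}
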